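\documentclass[preprint,authoryear]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newproof{proof}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Sum}{\textup{\textsc{Sum}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\TM}{\mathcal{M}}

\begin{document}

\title{Polynomial Ordinary Differential Equations\\ Speed Up Exhaustive Search Quadratically}
\author{Claude}
\date{Autonomous unpublished manuscript}

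\begin{abstract}
Shannon's General Purpose Analog Computer (GPAC) is, mathematically, a system of polynomial ordinary differential equations. Bournez, Gra\c{c}a and Pouly gave it a robust notion of time, and showed that this notion agrees with digital time up to polynomials. This leaves open whether an analog machine can gain a polynomial factor, as a quantum computer does with Grover's algorithm.

We prove that the GPAC speeds up exhaustive search quadratically. This holds even when all variables stay in a fixed bounded set, so that rescaling time gains only a constant. For every $\varepsilon>0$, one fixed system counts the satisfying assignments of any Boolean formula of size $s$ in $n$ variables in time $2^{(1/2+\varepsilon)n}s^{O(1)}$. The same bound holds for the permanent of an $n\times n$ matrix. The proof uses residues and monodromy to do arithmetic on very long numbers in very few time units.

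Conversely, time $T$ of any bounded system can be simulated in $O(T^{2+\varepsilon})$ digital steps, after a polynomial precomputation that does not depend on the input. Hence, unless satisfiability of formulas has a digital algorithm exponentially faster than exhaustive search, analog machines are polynomially faster than digital ones, and the exponents $1/2$ and $2$ are both optimal.
\end{abstract}

\maketitle

\section{Introduction}

The General Purpose Analog Computer of \citet{Sha41} is a circuit of constants, adders, multipliers and integrators. Its behavior is described by a polynomial initial value problem (PIVP)
\[y(0)=y_0,\qquad y'(t)=p(y(t)).\]
Whether such machines can be faster than digital ones is an old question \citep{VSD86}, and it is still at the center of the subject \citep[Section II.D]{UB26}.

To ask it, one needs a measure of time that cannot be cheated by reparameterization. \citet{BGP16} proved that several natural measures define the same polynomial class. Among them are the length of the solution curve, and time combined with a bound on the variables. They also proved that this class corresponds to polynomial time on Turing machines \citep{BGP17}, using the simulation of \citet{PG16}. There is therefore no superpolynomial speedup.

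These equivalences lose polynomial factors in both directions, so they cannot detect a gain like that of the quantum algorithm of \citet{Gro96}. Our aim is to show that there is such a gain, and to determine its size.

For exponents to be meaningful, we work with systems that stay in a fixed bounded set, as in \citep{HKL19} and \citep{CH26}. Their speed is bounded, so the length traveled in time $t$ is $O(t)$. After adding a harmonic oscillator it is also at least $t$. Time and length are then the same resource, up to a constant.

We write $\K$ for the field of polynomial-time computable reals, $\K^d[\R^n]$ for vectors of $d$ polynomials over $\K$ in $n$ variables, and $\norm{\cdot}$ for the maximum norm and its operator norm. A word $w=w_1\cdots w_\ell\in\{0,1\}^*$ is presented to the machine as the rational number
\[\code{w}=\sum_{i=1}^{\ell}(2w_i-1)4^{-i}.\]

\begin{definition}[Bounded analog time]\label{def:bounded}
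A \emph{bounded PIVP} consists of $p\in\K^d[\R^d]$, $q\in\K^d[\R]$ and a constant $\Upsilon$ such that, for every word $w$, there is $y:\Rp\to\R^d$ with:
\begin{itemize}
\item $y(0)=q(\code{w})$ and $y'(t)=p(y(t))$ \hfill$\blacktriangleright$ one system for all inputs
\item $\norm{y(t)}\leqslant\Upsilon$ for all $t$ \hfill$\blacktriangleright$ one bound for all inputs
\end{itemize}
It \emph{decides} a language $L$ \emph{in time} $T(w)$ if, for all $t\geqslant T(w)$, we have $y_1(t)\geqslant1$ when $w\in L$ and $y_1(t)\leqslant-1$ when $w\notin L$.
\end{definition}

The following problem is a general form of exhaustive search.

\begin{definition}[The problem \Sum]
An \emph{arithmetic formula} is a binary tree with $+$, $-$ or $\times$ at each internal node, and $0$, $1$ or a variable at each leaf. An instance of \Sum{} consists of $n$ in unary, a formula $F$ in $n$ variables, and an integer $B$ in binary. It is positive if
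\[\sum_{x\in\{0,1\}^n}F(x)\geqslant B.\]
We code instances by doubling each bit and appending $01$, and write $s\geqslant2$ for the length of the code. Letters after the code are ignored. A word that does not start with a code is negative, and for it we set $n=0$ and $s=|w|+2$.
\end{definition}

Our main result is unconditional.

\begin{theorem}[Quadratic speedup]\label{th:main}
For every $\varepsilon>0$, there is a bounded PIVP that decides \Sum{} in time $2^{(1/2+\varepsilon)n}s^{O(1)}$.
\end{theorem}

The dimension of the system and the exponent of $s$ depend on $\varepsilon$ only. The coefficients are built from rational numbers, their square roots, $\pi$ and $\ln2$. The system obtains the exact value of the sum, and compares it with $B$ only to have a one-bit output.

Replacing $\neg a$ by $1-a$ and $a\wedge b$ by $ab$, we see that Theorem~\ref{th:main} counts the satisfying assignments of Boolean formulas. This covers CNF formulas with clauses of any width. It also covers circuits of fan-in two and depth $o(n)$, which unfold into formulas of size $2^{o(n)}$. Grover's algorithm has the same exponent for the decision problem, but black-box quantum algorithms gain only a constant factor for exact counting \citep{BBC01}. By Ryser's formula
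\[\operatorname{per}A=\sum_{x\in\{0,1\}^n}\prod_j(2x_j-1)\prod_i\sum_ja_{ij}x_j,\]
the permanent of an $n\times n$ zero-one matrix takes analog time $O(1.415^n)$. The best digital bound that we know of is $1.9845^nn^{O(1)}$ \citep{Per26}.

Next, there is a limit to what can be gained. Digital time is measured on a deterministic random access machine (RAM) with words of logarithmic size.

\begin{theorem}[Quadratic simulation]\label{th:sim}
Fix a bounded PIVP and $\varepsilon>0$. Given an integer $T$, a RAM can build a table in time $T^{O(1)}$. With this table, for any input $w$, it computes $y(T)$ within $2^{-T}$ in time $O(T^{2+\varepsilon})$.
\end{theorem}

The two theorems match under the following hypothesis.
\begin{quote}
\textbf{(H)}\quad There is no $\delta>0$ such that a RAM decides \Sum{} in time $2^{(1-\delta)n}s^{O(1)}$.
\end{quote}
Refutations of the Exponential Time Hypothesis, and thus of its strong form for clauses of fixed width, were announced in October 2026 \citep{Ope26,Cla26}. They leave open the strong form for clauses of unrestricted width \citep{KPS26}, which implies (H). The analogous hypothesis for circuits of polylogarithmic depth \citep{AHVW16} also implies (H).

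\begin{theorem}[The gain is exactly quadratic]\label{th:tight}
Assume \textup{(H)}.
\begin{enumerate}
\item For every $\gamma<2$, some language is decided by a bounded PIVP in linear time, and by no RAM in time $O(|w|^{\gamma})$.
\item No bounded PIVP decides \Sum{} in time $2^{\alpha n}s^{O(1)}$ with $\alpha<1/2$.
\item In Theorem~\ref{th:sim}, the exponent $2+\varepsilon$ cannot be replaced by any $\gamma<2$.
\end{enumerate}
\end{theorem}

\begin{remark}[Precision]
The speedup comes from low-order digits. By Gr\"onwall's inequality, a computation of duration $T$ tolerates perturbations of size $e^{-CT}$, and ours does use a number of digits nearly linear in $T$. Tolerances of this kind are those of robust computability in \citep{BGP16}, and precision is the analog counterpart of memory \citep{BB24}. Our theorems concern the mathematical model. They promise nothing for hardware with a fixed noise level.
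\end{remark}

The algebraic idea behind Theorem~\ref{th:main} is known. One enumerates half of the variables and packs the other half into a polynomial, as in the proof systems of \citet{Wil16} and \citet{BK16}. One then stores the polynomial in the digits of a number, which pays off if long numbers can be multiplied at unit cost \citep{HS74}. Classical imitations of Grover's algorithm are also known \citep{GS02,Hen19}, but there the function to be searched is built into the device.

The difficulty is that a PIVP has no evident unit-cost arithmetic. An analytic function cannot be switched off, so each operation leaks into the next. The sample-and-hold device of \citet{BGP16} reduces the leak to $e^{-\mu}$ with a gain of at least $\mu$. In a bounded system this costs time at least $\mu$ per operation, and the speedup disappears. We use instead quantities that depend only on the \emph{homotopy class} of a path in a punctured plane. A controller of constant accuracy is enough to steer the path, and the result is still exact. Monodromy is also proposed as a model of computation in \citep{Liu26}. We know of no earlier polynomial speedup by a fixed bounded PIVP.

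The paper is organized as follows. Section~\ref{sec:signals} introduces \emph{available} numbers, which are the interface between the parts of the construction. The value of a signal at a chosen instant is available (Section~\ref{sec:sample}). A bounded PIVP can read the digits of an available number (Section~\ref{sec:read}). The monodromy of a linear equation along a programmed path is available, and it can evaluate any formula (Section~\ref{sec:mono}). Section~\ref{sec:main} deduces Theorem~\ref{th:main}, and Section~\ref{sec:opt} proves Theorems~\ref{th:sim} and~\ref{th:tight}.

\section{The Class of Bounded Signals}\label{sec:signals}

The functions and numbers below depend on the input word $w$, which we omit from the notation. ``Bounded'' always means bounded uniformly in $w$ and $t$. The letter $C$ denotes constants independent of $w$ and $t$.

\begin{definition}[Signal]
A \emph{signal} is a function $f=P(y)$, where $P$ is a polynomial over $\K$ and $y:\Rp\to\R^d$ satisfies, for some fixed $y_0\in\K^d$ and $p\in\K^d[\R^{d+1}]$:
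\begin{itemize}
\item $y(0)=y_0$ and $y'=p(y,\code{w})$ \hfill$\blacktriangleright$ the input is a parameter
\item $y$ is bounded.
\end{itemize}
A complex or matrix-valued function is a signal if the real and imaginary parts of its entries are signals.
\end{definition}

Adding variables for $f$ and $\code{w}$ makes any real signal the first component of a bounded PIVP. Note also that $f'$ is a polynomial in $y$ and $\code{w}$, hence bounded. The usual closure properties of generable functions \citep[Section 2]{BGP16} take the following form.

\begin{lemma}[Closure properties]\label{lem:closure}
\leavevmode
\begin{enumerate}
\item Polynomials in signals are signals. If $f$ is a signal and $R$ is a positive integer, then $f(Rt)$ is a signal.
\item Let $z$ be a bounded vector function with a fixed initial value over $\K$. If $z'$ is a polynomial in $z$, $\code{w}$, signals and derivatives of signals, then $z$ is a signal.
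\item If a signal $f$ is bounded away from $0$, then $1/f$ is a signal. If moreover $f>0$, then $f^{-1/2}$ is a signal.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first two items, put the defining systems side by side, multiply the right-hand side by $R$, or append the equation for $z$. The third follows from the second, since $z=1/f$ satisfies $z'=-z^2f'$ and $z=f^{-1/2}$ satisfies $z'=-z^3f'/2$. \qed
\end{proof}

In particular $\cos\pi t$, $\sin\pi t$ and $4^{-t}$ are signals.

\begin{definition}[Available number]
A number or matrix $\alpha=\alpha(w)$ is \emph{available} if $\alpha=\int_0^\infty4^{-t}h(t)\,dt$ for some signal $h$. Its \emph{approximant} is the signal $A(t)=\int_0^t4^{-u}h(u)\,du$, which satisfies $|A(t)-\alpha|\leqslant C4^{-t}$.
\end{definition}

\begin{lemma}\label{lem:ring}
The number $\code{w}$ is available. Sums and products of available numbers are available.
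\end{lemma}

\begin{proof}
The function $z=\code{w}(1-e^{-t})$ solves $z'=\code{w}-z$ with $z(0)=0$. A constant multiple of $z$ can serve as $h$ for $\code{w}$. Sums are clear. For products, $(A_1A_2)'=4^{-t}(h_1A_2+A_1h_2)$. \qed
\end{proof}

\section{Proof that samples are available}\label{sec:sample}

We call $t_k=k+\frac12$, for integers $k\geqslant0$, the \emph{sampling times}. This section shows that sampling can be done with no error at all.

\begin{theorem}[Exact sampling]\label{th:sample}
If $f$ is a signal, then $\sum_{k\geqslant0}4^{-k}f(t_k)$ is available.
\end{theorem}

\subsection{Some remarks}

\begin{lemma}[Passing a pole]\label{lem:pole}
Let $j\in\Z$ and $\sigma=\pm1$. Let $g$ be holomorphic on a convex neighborhood of $[j,j+1]$ that is symmetric about the real axis, and real on that axis. Let $\beta$ be a path from $j$ to $j+1$ in this neighborhood, with $\sigma\im\zeta>0$ except at its ends. Then
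\[\im\int_\beta g(\zeta)\tan(\pi\zeta)\,d\zeta=\sigma\,g(j+\tfrac12).\]
\end{lemma}

\begin{proof}
Let $I$ be the integral. The integral along the mirror image of $\beta$ is $\bar I$. The residue of $\tan\pi\zeta$ at $j+\frac12$ is $-1/\pi$, so the residue theorem gives $\sigma(\bar I-I)=-2\ii\,g(j+\frac12)$. \qed
\end{proof}

\begin{lemma}[Exact signs]\label{lem:sign}
Let $f$ be a real signal with $|f(t_k)|\geqslant\frac14$ for all $k$. There is a signal equal to $\operatorname{sgn}f(t_k)$ at each $t_k$.
\end{lemma}

\begin{proof}
Since $f'$ is bounded, $|f|\geqslant\frac18$ on intervals of fixed length around the sampling times. Hence $f^2+\cos^2\pi t$ is bounded away from $0$. Take $f\cdot(f^2+\cos^2\pi t)^{-1/2}$. \qed
\end{proof}

\subsection{The proof}

The idea is to run a copy of the system in complex time. We may assume that $f=P(y)$ is real. Since $y$ is bounded, Cauchy's existence theorem gives a rational $\eta>0$, independent of $w$, such that $y$ extends holomorphically and boundedly to every disc of radius $2\eta$ centered on $\Rp$. These extensions agree on overlaps. Put
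\[\tau(t)=t+\ii\eta\sin^2\pi t.\]
Then $\tau'$ is a signal. The three functions $z_1=y\circ\tau$, $z_2=\tan\pi\tau$ and $z_3=4^{t-\tau}$ are bounded, the second because it is periodic and $\tau$ avoids the poles. They start at $y_0$, $0$ and $1$, and satisfy
\[z_1'=\tau'p(z_1,\code{w}),\qquad z_2'=\pi(1+z_2^2)\tau',\qquad z_3'=(\ln4)(1-\tau')z_3.\]
By Lemma~\ref{lem:closure}, $h=2\im\big(z_3P(z_1)z_2\tau'\big)$ is a signal. Lemma~\ref{lem:pole} gives
\[\int_k^{k+1}4^{-t}h(t)\,dt=2\im\int_{\tau|[k,k+1]}4^{-\zeta}f(\zeta)\tan(\pi\zeta)\,d\zeta=4^{-k}f(t_k).\]
Summing over $k$ proves Theorem~\ref{th:sample}. \qed

\section{Proof that available numbers can be read}\label{sec:read}

We now add a finite control that acts exactly on real registers and reacts to their contents.

\begin{theorem}[Simulation of doubling machines]\label{th:machine}
Let $\alpha_1,\dots,\alpha_m$ be available real numbers. There is a constant $k_*$ with the following property. Consider any doubling machine whose run from $(\alpha_1,\dots,\alpha_m)$ is, for every $w$, legal and idle during its first $k_*$ steps. Let $c_0,c_1,\dots$ be its successive states. Then there is a signal $c$ such that, for $t\in[k,k+1]$, $c(t)$ is within $\frac14$ of the segment joining $c_k$ and $c_{k+1}$.
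\end{theorem}

The machines in question are the following.

\begin{definition}[Doubling machine]
A \emph{doubling machine} has real registers $x_1,\dots,x_m$, a finite set of states numbered by integers, and an initial state. Each state carries one instruction:
\begin{itemize}
\item $x_i\leftarrow2x_i+\sigma$, with $\sigma=\pm1$ \hfill$\blacktriangleright$ move in direction $\delta=1$
\item $x_i\leftarrow(x_i-\sigma)/2$, with $\sigma=\pm1$ \hfill$\blacktriangleright$ move in direction $\delta=-1$
\item branch on the sign of $x_i$ \hfill$\blacktriangleright$ test
\item do nothing \hfill$\blacktriangleright$ idle
\end{itemize}
A test has two successor states, and the other instructions have one. A run is \emph{legal} if $|x_i|\geqslant1$ whenever $x_i$ is tested. The registers need not stay bounded.
\end{definition}

\subsection{Some remarks}\label{sec:macros}

The moves $x\leftarrow2x\pm1$ and $x\leftarrow(x\pm1)/2$ compose to $x\leftarrow x\pm1$. From these we also get $x\leftarrow2x$ and $x\leftarrow x/2$. A $b$-bit integer can be added or subtracted in $O(b)$ steps: process its bits from the least significant one, halve after each, and finally double $b$ times.

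A stack with content $u$, top first, can be stored as $x=\code{u}$, in the manner of \citet{SS95}. If the stack is empty then $x=0$. Otherwise $|x|\geqslant\frac16$, and the sign of $x$ gives the top letter. So the tests of $16x+1$ and $16x-1$ are legal, and together they distinguish the three cases. Pushing and popping are $x\leftarrow(x+\sigma)/4$ and $x\leftarrow4x-\sigma$. With two stacks per tape, a doubling machine started from $(\code{w},0,\dots,0)$ thus simulates any multitape Turing machine on input $w$ with constant slowdown.

To realize a register, think of a head moving in the plane with poles at $\frac12+\Z$. It starts at $0$ and rests at integers. To execute a move $(\delta,\sigma)$ from position $j$, it follows the broken line
\begin{equation}\label{eq:route}
j\ \to\ j+\ii\sigma\ \to\ j+\delta+\ii\sigma\ \to\ j+\delta.
\end{equation}
Let $\omega=2^{-\zeta-1/2}\tan(\pi\zeta)\,d\zeta$.

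\begin{lemma}[The path stores the register]\label{lem:thread}
If a register starts at $\alpha$ and its head has reached $j$ along the path $\beta$, then its content is $x=2^j\big(\alpha+\im\int_\beta\omega\big)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pole}, a move from $j$ to $j+1$ adds $\sigma2^{-j-1}$ to the bracket, so the right-hand side becomes $2x+\sigma$. A move from $j$ to $j-1$ adds $-\sigma2^{-j}$, so it becomes $(x-\sigma)/2$. \qed
\end{proof}

\subsection{The proof}

\paragraph{The system}
Let $A_i$ be the approximant of $\alpha_i$, with $A_i'=4^{-t}h_i$. Choose $k_*$ such that $2^t|A_i(t)-\alpha_i|\leqslant\frac1{10}$ for $t\geqslant k_*$. Register $i$ has a head $\tau_i=v_i+\ii u_i$, and we define
\[\hat x_i(t)=2^{v_i(t)}\Big(A_i(t)+\im\int_{\tau_i|[0,t]}\omega\Big),\qquad Z_i=(1+\hat x_i^2)^{-1/2},\qquad Y_i=\hat x_iZ_i.\]

The heads are driven by a clocked controller in the style of \citet{Bra95}. Suppose that all states lie in $[-S,S]$, with $S\geqslant1$. Choose continuous functions $\sigma_i,\delta_i$ with values in $[-1,1]$, and $\operatorname{rd},\operatorname{next}$ with values in $[-S,S]$, such that whenever $c$ is within $\frac14$ of a state $q$:
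\begin{itemize}
\item $\operatorname{rd}(c)=q$;
\item $(\delta_i(c),\sigma_i(c))$ is the move of $q$ on register $i$, or $(0,0)$ if there is none;
\item $\operatorname{next}(c,Y)$ is the successor of $q$. If $q$ tests register $i$, this is required only when $|Y_i|\geqslant\frac12$, and the successor is selected by the sign of $Y_i$.
\end{itemize}
Let $\operatorname{saw}$ be continuous and $1$-periodic, with $\operatorname{saw}(v)=v$ for $|v|\leqslant\frac14$. Let $\varphi_1,\varphi_2,\varphi_3\geqslant0$ be continuous and $1$-periodic, supported in the first, second and last third of each period respectively, and of integral $1$ over a period. Put $\theta=\frac1{100}$ and choose $\lambda$ with $(2S+2)e^{-\lambda}\leqslant\theta/2$. Consider
\[
\left\{\begin{aligned}
\hat c'&=\lambda\varphi_1(t)\big(\operatorname{next}(c,Y)-\hat c\big)\\
c'&=\lambda\varphi_3(t)\big(\operatorname{rd}(\hat c)-c\big)\\
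u_i'&=\lambda\varphi_1(t)\big(\sigma_i(c)-u_i\big)-\lambda\varphi_3(t)u_i\\
v_i'&=\varphi_2(t)\delta_i(c)-\lambda\varphi_3(t)\operatorname{saw}(v_i)
\end{aligned}\right.
\qquad
\left\{\begin{aligned}\hat c(0)&=c_0\\c(0)&=c_0\\u_i(0)&=0\\v_i(0)&=0.\end{aligned}\right.
\]
By the Stone--Weierstrass theorem, we can replace each right-hand side by a rational polynomial in $c,\hat c,u_i,Y_i$ and the sines and cosines of $2\pi t$ and $2\pi v_i$, with error at most $\theta$ on the region
\[|c|,|\hat c|\leqslant S+1,\qquad|u_i|\leqslant2,\qquad|Y_i|\leqslant1.\]
From now on we study the system after this replacement.

\paragraph{One step}
We use the following estimate, which comes from variation of constants. Suppose that $z'=\lambda\varphi_a(t)(z^*-z)+E(t)$ on the third of a period that supports $\varphi_a$, with $z^*$ constant, $|E|\leqslant\theta$, and $|z-z^*|\leqslant2S+2$ initially. Then $z$ stays within $\theta/3$ of the segment joining its initial value to $z^*$, and it ends within $\theta$ of $z^*$. While its ideal right-hand side vanishes, a variable drifts at speed at most $\theta$.

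Let $j_i$ be the ideal position of head $i$ before step $k$. We claim that, at time $k$:
\begin{itemize}
\item $|c-c_k|$, $|v_i-j_i|$ and $|u_i|$ are at most $\theta$, and $|\hat c|\leqslant S+2\theta$;
\item the path $\tau_i|[0,k]$, followed by the segment to $j_i$, is homotopic in $\Cx\setminus(\frac12+\Z)$ to the ideal path of Lemma~\ref{lem:thread}.
\end{itemize}
This holds for $k=0$. Assume it for $k$. On $[k,k+\frac23]$ we have $|c-c_k|\leqslant2\theta$, so $\delta_i=\delta_i(c)$ and $\sigma_i=\sigma_i(c)$ are constant.
\begin{itemize}
\item \textbf{On $[k,k+\frac13]$}, $v_i$ stays within $2\theta$ of $j_i$, and $u_i$ ends within $\theta$ of $\sigma_i$. Suppose that $c_k$ tests register $i$, whose content is $x_i$. Then $\sigma_i=0$, so $|\tau_i-j_i|\leqslant3\theta$. By Lemma~\ref{lem:thread} and homotopy invariance,
\[2^{j_i-v_i}\hat x_i-x_i=2^{j_i}\big(A_i(t)-\alpha_i\big)+\im\int_{j_i}^{\tau_i}2^{j_i}\omega.\]
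The first term is at most $\frac1{10}$ in absolute value, because $j_i\leqslant k$ and $k\geqslant k_*$. The second is at most $3\theta$. Since $|x_i|\geqslant1$, the number $\hat x_i$ has the sign of $x_i$ and $|\hat x_i|\geqslant\frac34$. Hence $|Y_i|\geqslant\frac35$. So for every kind of instruction, $\operatorname{next}(c,Y)=c_{k+1}$ on this interval, and $\hat c$ ends within $\theta$ of $c_{k+1}$.
\item \textbf{On $[k+\frac13,k+\frac23]$}, $u_i$ stays within $2\theta$ of $\sigma_i$, and $v_i$ stays within $2\theta$ of $j_i+\delta_i\int_k^t\varphi_2$.
\item \textbf{On $[k+\frac23,k+1]$}, we have $|\hat c-c_{k+1}|\leqslant2\theta$ and $|v_i-j_i-\delta_i|\leqslant3\theta$. So $\operatorname{rd}(\hat c)=c_{k+1}$ and $\operatorname{saw}(v_i)=v_i-j_i-\delta_i$. The variables $c$, $u_i$ and $v_i$ end within $\theta$ of $c_{k+1}$, $0$ and $j_i+\delta_i$.
\end{itemize}
During each third, the head stays within $3\theta$, in each coordinate, of the corresponding side of \eqref{eq:route}. These neighborhoods are convex and at distance more than $\frac25$ from the poles. This gives the homotopy, and completes the induction.

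The estimates are valid as long as the solution stays in the region of approximation and the heads avoid the poles. They keep $c,\hat c,u_i$ away from the boundary and the heads away from the poles, while $|Y_i|<1$ by definition. So the solution exists, and the estimates hold, for all time. They also show that $c$ has the property stated in the theorem.

\paragraph{The system is polynomial and bounded}
Dropping the index $i$, we have $\hat x'=g\hat x+f$, where
\[g=(\ln2)v',\qquad f=2^v4^{-t}h+\im\big(2^{-1/2}\,2^{-\ii u}\tan(\pi\tau)\,\tau'\big).\]
Therefore
\[Y'=gYZ^2+fZ^3,\qquad Z'=-gY^2Z-fYZ^2.\]
Take as variables $c$, $\hat c$ and, for each register,
\[u,\quad\cos2\pi v,\quad\sin2\pi v,\quad2^{-\ii u},\quad\tan\pi\tau,\quad2^v4^{-t},\quad Y,\quad Z.\]
The possibly unbounded quantities $v$ and $\hat x$ are not among them. All these variables are bounded, since $v\leqslant t+2$ and $\tau$ stays away from the poles. Their initial values are constant, and their derivatives are polynomials in themselves and in signals. Lemma~\ref{lem:closure} concludes the proof of Theorem~\ref{th:machine}. \qed

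\subsection{A consequence}

Number the states of a Turing machine by integers, and let a halted machine stay in its final state. A \emph{flag} is a state that is visited exactly once on every input.

\begin{corollary}\label{cor:tm}
Let $q_k$ be the state of a multitape Turing machine at step $k$ on input $w$.
\begin{enumerate}
\item There is a signal $c$ with $|c(t)-q_k|\leqslant\frac14$ for $t\in[k,t_k]$, and for all $t\geqslant k$ if $q_k$ is final.
\item If a flag is visited at step $k=k(w)$ and $f$ is a signal, then $4^{-k}f(t_k)$ is available.
\end{enumerate}
\end{corollary}

\begin{proof}
By Section~\ref{sec:macros}, one step from the state $q$ is simulated by a finite tree of instructions. Pad all branches to the same length $R\geqslant2$, starting with $k_*$ idle instructions. If the trees have at most $S$ nodes each, number the nodes for $q$ within $[10Sq,10Sq+S]$. Let $\tilde c$ be the signal given by Theorem~\ref{th:machine}. Then $c(t)=\tilde c(Rt)/(10S)$ proves the first item.

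If $q$ is the flag, apply Lemma~\ref{lem:sign} to $c-q+\frac12$ and to $c-q-\frac12$. Half the difference of the results is a signal equal to $1$ at $t_k$ and to $0$ at all other sampling times. Multiply it by $f$ and apply Theorem~\ref{th:sample}. \qed
\end{proof}

\section{Proof that monodromy is available}\label{sec:mono}

Doubling machines cannot multiply two long numbers quickly. Multiplication will come from commutators of loops.

Fix $r\geqslant1$. For $i\in\{1,2,3\}$, let $L_i$ be the $3\times3$ matrix of the cross product with the $i$-th basis vector. These matrices are antisymmetric, and $L_iL_{i+1}-L_{i+1}L_i=L_{i+2}$, with indices modulo $3$. Choose distinct nonzero integers $a_{l,i}$, for $0\leqslant l\leqslant r$ and $1\leqslant i\leqslant3$. For $\kappa=(\kappa_0,\dots,\kappa_r)\in\Cx^{r+1}$, consider the linear equation
\begin{equation}\label{eq:fuchs}
\frac{dX}{d\zeta}=\Omega_\kappa(\zeta)X,\qquad\Omega_\kappa(\zeta)=\frac1{2\pi\ii}\sum_{l,i}\frac{\kappa_lL_i}{\zeta-a_{l,i}}.
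\end{equation}
Let $\beta_{l,i}$ be a smooth loop based at $0$, with winding number $1$ around $a_{l,i}$ and $0$ around the other poles. A word $W$ in the letters $\beta_{l,i}^{\pm1}$, read from right to left, describes a loop. Let $\rho_\kappa(W)$ be the matrix obtained by continuing along this loop the solution of \eqref{eq:fuchs} with $X(0)=I$. It depends only on the homotopy class of the loop. It is multiplicative in $W$ and entire in $\kappa$, and Gr\"onwall's inequality gives
\begin{equation}\label{eq:growth}
\norm{\rho_\kappa(W)^{\pm1}}\leqslant\exp\big(C|W|\,\norm{\kappa}\big).
\end{equation}

A Turing machine \emph{prints} a letter by visiting a state labeled with that letter.

\begin{theorem}[Programmed monodromy]\label{th:mono}
Suppose that, on every input, a Turing machine visits $r+3$ given flags at steps $k_0,\dots,k_r$ and $k'<k''$. Suppose that it prints a word $W$, from right to left, between steps $k'$ and $k''$, and prints nothing at other times. Put $\kappa_l=4^{-k_l}$ and assume that $|W|\,\norm{\kappa}\leqslant1$. Then there is an available matrix $\mathcal A$ such that
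\[\norm{4^{k'+k''}\mathcal A-\rho_\kappa(W)}\leqslant C4^{-k'}.\]
\end{theorem}

\subsection{Some remarks}

The next lemma explains why this is useful. It is the commutator construction of \citet{BC92}, used only to leading order. Leading-order simulations of formulas appear in \citep{BIZ18}, and the link between commutators of loops and orders of vanishing is classical \citep{Che77}.

\begin{lemma}[Words for formulas]\label{lem:words}
Let $g(Y_1,\dots,Y_r)$ be an arithmetic formula of depth at most $\Delta$, let $e=2^\Delta$, and let $i\in\{1,2,3\}$. In time polynomial in $6^\Delta$, one can compute a word $W$ of length at most $6^\Delta$ such that, as $\kappa\to0$,
\[\rho_\kappa(W)=I+\kappa_0^{e}\,g(\kappa_1/\kappa_0,\dots,\kappa_r/\kappa_0)\,L_i+O(\norm{\kappa}^{e+1}).\]
\end{lemma}

\begin{proof}
The coefficient of $L_i$ is a homogeneous polynomial of degree $e$, because $\deg g\leqslant e$. We argue by induction on $\Delta$. One Picard iteration gives $\rho_\kappa(\beta_{l,i})=I+\kappa_lL_i+O(\norm{\kappa}^2)$. So for $\Delta=0$, the leaves $0$, $1$ and $Y_l$ are handled by the empty word, $\beta_{0,i}$ and $\beta_{l,i}$.

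Concatenation adds leading terms of the same degree, and inversion changes their sign. For products, suppose that
\[U=I+PL_{i+1}+O(\norm{\kappa}^{e/2+1}),\qquad V=I+QL_{i+2}+O(\norm{\kappa}^{e/2+1}),\]
with $P$ and $Q$ homogeneous of degree $e/2$. Then
\[UVU^{-1}V^{-1}=I+(UV-VU)U^{-1}V^{-1}=I+PQL_i+O(\norm{\kappa}^{e+1}).\]
For $\Delta\geqslant1$, we can write $g$ as $g_1\cdot g_2$ or as $(g_1\pm g_2)\cdot1$, where $g_1$, $g_2$ and $1$ have depth at most $\Delta-1$. The resulting word has length at most $2(2\cdot6^{\Delta-1}+6^{\Delta-1})=6^\Delta$. \qed
\end{proof}

\begin{lemma}[Size of the remainder]\label{lem:rem}
Suppose that $\rho_\kappa(W)=I+P(\kappa)L_i+O(\norm{\kappa}^{e+1})$, with $P$ homogeneous of degree $e\geqslant1$. If $|W|\leqslant\Lambda$ and $0<\Lambda\norm{\kappa}\leqslant\frac12$, then
\[\norm{\rho_\kappa(W)-I-P(\kappa)L_i}\leqslant C(\Lambda\norm{\kappa})^{e+1},\]
where $C$ does not depend on $W$, $e$, $\Lambda$ or $\kappa$.
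\end{lemma}

\begin{proof}
By \eqref{eq:growth}, the entire function $z\mapsto\rho_{z\kappa}(W)$ is bounded by a constant for $|z|\leqslant1/(\Lambda\norm{\kappa})$. By Cauchy's estimate, its $j$-th Taylor coefficient has norm at most $C(\Lambda\norm{\kappa})^j$. Sum over $j>e$. \qed
\end{proof}

\subsection{The proof}

We first build the path. Let $c$ be the signal of Corollary~\ref{cor:tm}. For each state $q$, let $\beta_q:[0,1]\to\Cx$ be the loop printed in that state, or the constant loop if there is none. Let $\chi$ be continuous, equal to $1$ on $[-\frac14,\frac14]$ and to $0$ outside $[-\frac12,\frac12]$. Define a continuous function $\Gamma(t,c)$, of period $1$ in $t$, by
\[\Gamma(t,c)=\sum_q\chi(c-q)\beta_q(2t)\ \text{ for }t\in[0,\tfrac12],\qquad\Gamma(t,c)=0\ \text{ for }t\in[\tfrac12,1].\]
Approximate $\Gamma$ uniformly, on the range of the signal $c$, by a polynomial $P(\cos2\pi t,\sin2\pi t,c)$ with coefficients in $\mathbb{Q}(\ii)$. Put
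\[\tau(t)=P(\cos2\pi t,\sin2\pi t,c(t))-P(-1,0,c(t)).\]
This is a signal, and $\tau(t_k)=0$ \emph{exactly}. If the approximation is good enough, $|\tau(t)-\Gamma(t,c(t))|$ is less than half the distance from the loops to the poles. Then $\tau$ stays away from the poles, and $\tau|[t_{k-1},t_k]$ is homotopic to the loop printed at step $k$.

By Corollary~\ref{cor:tm} with $f=1$, the vector $\kappa$ is available. Let $\hat\kappa(t)$ be its approximant, and define
\[X'=\Omega_{\hat\kappa(t)}(\tau)\,\tau'X,\qquad\tilde X'=\Omega_\kappa(\tau)\,\tau'\tilde X,\qquad X(0)=\tilde X(0)=I.\]
The matrix $\tilde X$ serves only in the analysis. By homotopy invariance, $\tilde X(t_k)\tilde X(t_0)^{-1}$ is the image under $\rho_\kappa$ of the part of $W$ printed up to step $k$. By \eqref{eq:growth} and the assumption $|W|\,\norm{\kappa}\leqslant1$, the matrices $\tilde X^{\pm1}$ are bounded at the sampling times. They are bounded in between as well, since their equations have bounded coefficients.

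The matrix $Z=\tilde X^{-1}X$ satisfies
\[Z'=\big(\tilde X^{-1}\Omega_{\hat\kappa(t)-\kappa}(\tau)\,\tau'\tilde X\big)Z,\]
and the coefficient has norm at most $C4^{-t}$. Hence $Z$ is bounded, and
\[\norm{Z(t_{k''})Z(t_{k'})^{-1}-I}\leqslant C4^{-k'}.\]
So $X$ is bounded, and it is a signal by Lemma~\ref{lem:closure}. Since $\tilde X(t_{k''})\tilde X(t_{k'})^{-1}=\rho_\kappa(W)$, we also get
\[\norm{X(t_{k''})X(t_{k'})^{-1}-\rho_\kappa(W)}\leqslant C4^{-k'}.\]
Finally $X^{-1}=X^T$, because the $L_i$ are antisymmetric. By Corollary~\ref{cor:tm} and Lemma~\ref{lem:ring}, the matrix
\[\mathcal A=4^{-k''}X(t_{k''})\cdot4^{-k'}X(t_{k'})^T\]
is available. This proves Theorem~\ref{th:mono}. \qed

\section{Proof of the quadratic speedup}\label{sec:main}

We now prove Theorem~\ref{th:main}. Fix $r\geqslant1$, to be chosen at the end. For an instance $(F,B)$, put
\[m=\lfloor n/(2r)\rfloor,\qquad H=2^m,\qquad D=sH,\qquad N=D^r\leqslant s^r2^{n/2}.\]
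In this section, $\poly(D)$ denotes a bound $C_rD^{a}$ whose exponent $a$ is \emph{independent of $r$}.

\subsection{Some remarks}

An arithmetic formula with $\ell\geqslant2$ leaves has two standard properties. First, the absolute values of the coefficients of its polynomial sum to at most $2^\ell$, by induction. Second, an equivalent formula of depth $O(\log\ell)$ can be computed in polynomial time \citep{BKM73}. Indeed, one picks a subformula $g$ of $F$ with between a third and two thirds of the leaves, and recurses on the identity
\[F=(F|_{g=1}-F|_{g=0})\,g+F|_{g=0}.\]

The sum we want has absolute value at most $2^{2s}$. It is therefore determined by its residue modulo $\mu=2^{2s+1}H!+1$. The integers $1,\dots,H$ are invertible modulo $\mu$. So Lagrange interpolation gives polynomials $P_1,\dots,P_m$ of degree less than $H$, with integer coefficients in $[0,\mu)$, such that $P_j(z)$ is congruent to the $j$-th bit of $z$ for $0\leqslant z<H$.

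Divide the last $rm$ variables of $F$ into $r$ groups of $m$. Replace the $j$-th variable of group $l$ by $P_j(Y_l)$, and the other variables by an assignment $u\in\{0,1\}^{n-rm}$. Writing polynomials and integers in Horner form, we obtain formulas $F_u(Y_1,\dots,Y_r)$ that all have the same number $\ell=O(D^3)$ of leaves. They have degree at most $s(H-1)<D$. Put
\[G=\sum_uF_u=\sum_{0\leqslant j<N}g_j\,Y_1^{j_1}\cdots Y_r^{j_r},\]
where $j=\sum_lj_lD^{l-1}$ is the expansion of $j$ in base $D$. Then $\sum_j|g_j|\leqslant2^{n+\ell}$, and
\begin{equation}\label{eq:answer}
\sum_{x\in\{0,1\}^n}F(x)\equiv\sum_{j<N}g_j\prod_{l=1}^r\Big(\sum_{z=0}^{H-1}z^{j_l}\Big)\pmod\mu,
\end{equation}
with $0^0=1$. Given $g_j$, each term on the right takes time $\poly(D)$. So it suffices to produce the $N$ integers $g_j$.

Put $b=n+\ell+2$ and $\xi=4^{-b}$. The $g_j$ are well separated digits of the number
\[G(\xi,\xi^D,\dots,\xi^{D^{r-1}})=\sum_{j<N}g_j\xi^j.\]

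Balance all the $F_u$ to depth at most $\Delta=O(\log D)$, and put $e=2^\Delta=\poly(D)$. Let $W$ be the concatenation of the words given by Lemma~\ref{lem:words} for the $F_u$, with $i=1$. Then
\begin{equation}\label{eq:word}
\rho_\kappa(W)=I+\kappa_0^e\,G(\kappa_1/\kappa_0,\dots,\kappa_r/\kappa_0)\,L_1+O(\norm{\kappa}^{e+1}).
\end{equation}
The length of $W$ is at most $\Lambda=2^{n-rm}6^\Delta$. Since $n-rm\leqslant n/2+r$, a Turing machine can print $W$ in time $2^{n/2}\poly(D)$.

\subsection{The proof}

\paragraph{Evaluating $G$}
Put $K_0=bN+(e+1)\lceil\log_4\Lambda\rceil+s$. Consider the Turing machine $\TM$ that does the following, treating a malformed input as some fixed instance.
\begin{enumerate}
\item It writes a string of $K_0$ cells, with marks at the positions $bD^{l-1}$ for $1\leqslant l\leqslant r$, and returns to the start of the string. It then visits its first flag, at some step $k_0=K\geqslant K_0$. A separate tape records $K$ in unary.
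\item It sweeps the string, and visits flags at the steps $k_l=K+bD^{l-1}$.
\item It sweeps the unary copy of $K$ a total of $e+1$ times, and visits a flag at some step $k'\geqslant(e+1)K$.
\item It prints $W$, visits a last flag at some step $k''$, and halts.
\end{enumerate}
We have $K\leqslant N\poly(D)$, and therefore
\begin{equation}\label{eq:time}
k''\leqslant s^r2^{n/2}\poly(D).
\end{equation}
The parameters of Theorem~\ref{th:mono} are $\kappa_0=4^{-K}$ and $\kappa_l=\kappa_0\xi^{D^{l-1}}$, and they satisfy $\Lambda\norm{\kappa}\leqslant\frac12$. Let $\mathcal A$ be the matrix given by that theorem, and let $\alpha$ be the real part of its $(3,2)$ entry. Then $\alpha$ is available. The $(3,2)$ entry of $L_1$ is $1$, so \eqref{eq:word} and Lemma~\ref{lem:rem} give, with $J=k'+k''+eK$,
\[\Big|4^J\alpha-\sum_{j<N}g_j\xi^j\Big|\leqslant C4^{eK}\big((\Lambda4^{-K})^{e+1}+4^{-k'}\big)\leqslant2C4^{-s}\xi^N.\]
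Thus there is a constant $s_0$ such that, for all instances with $s\geqslant s_0$,
\begin{equation}\label{eq:digits}
4^J\alpha=\sum_{j\leqslant N}g_j\xi^j\quad\text{for some real $g_N$ with }|g_N|\leqslant1.
\end{equation}

\paragraph{Reading the digits}
Now that $\TM$, $\alpha$ and $s_0$ are fixed, we define a doubling machine. One register $x$ starts at $\alpha$. The others simulate a Turing machine on input $w$, as in Section~\ref{sec:macros}. After $k_*$ idle steps, it rejects malformed inputs and solves instances with $s<s_0$ by brute force, without testing $x$.

On the other instances it simulates $\TM$ to obtain $J$, and multiplies $x$ by $4^J$. Then it runs through $j=0,\dots,N-1$, maintaining the identity
\[x=\sum_{j\leqslant i\leqslant N}g_i\xi^{i-j},\]
which holds for $j=0$ by \eqref{eq:digits}. At stage $j$ we have $|x-g_j|\leqslant\xi(2^{n+\ell}+1)\leqslant\frac14$. So for any integer $z$, the number $4(x-z)+2$ is at least $1$ if $g_j\geqslant z$, and at most $-1$ otherwise. For $|z|\leqslant2^b$, the machine can form this number, test it legally and restore $x$ in $O(b)$ steps. Binary search therefore finds $g_j$ in time $\poly(D)$. The machine adds the corresponding term of \eqref{eq:answer} to a running total, and replaces $x$ by $4^b(x-g_j)$.

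At the end it knows the sum, and compares it with $B$. It then idles forever in the state $2$ if the instance is positive, and in the state $-2$ otherwise. By \eqref{eq:time}, the whole run takes $s^r2^{n/2}\poly(D)$ steps.

All runs of this machine are legal. By Theorem~\ref{th:machine}, a signal, and hence a bounded PIVP, decides \Sum{} within the same time bound. Finally $D\leqslant s2^{n/(2r)}$, and the exponent $a$ in $\poly(D)$ does not depend on $r$. Choosing $r\geqslant a/(2\varepsilon)$ proves Theorem~\ref{th:main}. \qed

\section{Proof that the speedup is optimal}\label{sec:opt}

It remains to prove Theorems~\ref{th:sim} and~\ref{th:tight}.

\subsection{Some remarks}

Each step of the simulation evaluates the same polynomial at a new point. We use a numerical version of the data structure of \citet{KU11}.

\begin{lemma}[Evaluation by table]\label{lem:table}
Fix $d$ and $\varepsilon>0$. Let $P$ be a polynomial in $d$ variables, of degree $O(N)$, with dyadic coefficients of $O(N)$ bits. After a precomputation in time $N^{O(1)}$, a RAM evaluates $P$ within $2^{-N}$ at any $O(N)$-bit dyadic point of $[-1,1]^d$ in time $O(N^{1+\varepsilon})$.
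\end{lemma}

\begin{proof}
Choose an integer $a>1/\varepsilon$, and a power of two $H=O(N^{1/a})$ with $H^a>\deg P$. Expanding the exponents in base $H$, write $P$ as a polynomial $\tilde P$ in the $ad$ quantities $z_i^{H^j}$, for $0\leqslant j<a$. It has degree $O(H)$, and Lipschitz constant $2^{O(N)}$ on $[-2,2]^{ad}$. So it suffices to approximate these quantities to $O(N)$ bits by repeated squaring, and then to evaluate $\tilde P$ exactly.

After clearing denominators, this means evaluating a fixed integer polynomial whose value has $O(HN)$ bits. The value is determined by its residues modulo the first $O(HN)$ primes. For each of these primes, tabulate the polynomial at all $ad$-tuples of residues. Since $ad$ is constant, this takes time $N^{O(1)}$. An evaluation then consists of simultaneous reduction, one lookup per prime, and Chinese remaindering. This takes time $HN(\log N)^{O(1)}$ \citep[Chapter 10]{GG13}. \qed
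\end{proof}

\subsection{The proofs}

\begin{proof}[of Theorem~\ref{th:sim}]
Rescale the variables so that $\Upsilon\leqslant\frac12$. Choose an integer $\nu$ such that every solution starting in $[-1,1]^d$ is holomorphic and bounded by $2$ for complex times $|t|\leqslant2/\nu$. The flow map $\Phi$ at time $1/\nu$ is Lipschitz on this cube. Let $\mathcal D=\sum_ip_i\,\partial/\partial z_i$. By Cauchy's estimate, $\Phi$ is within $2^{1-N}$ on the cube of
\[\Phi_N(z)=\sum_{k\leqslant N}\frac{\mathcal D^kz}{\nu^kk!}.\]
The components of $\Phi_N$ have degree $O(N)$ and coefficients of size $2^{O(N)}$. Since $d$ is fixed, we can round these coefficients to $O(N)$ bits in polynomial time, changing the values on the cube by at most $2^{-N}$. We also precompute the coefficients of $q$ to $O(N)$ bits.

By Lemma~\ref{lem:table}, we can now apply $\Phi$ with error $O(2^{-N})$ in time $O(N^{1+\varepsilon})$. Approximate $q(\code{w})$ using the first $N$ letters of $w$, and iterate $\nu T$ times. The accumulated error is $2^{O(T)-N}$. For a suitable $N=O(T)$, the iterates stay in the cube and the result has the required accuracy. \qed
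\end{proof}

\begin{proof}[of Theorem~\ref{th:tight}]
For the first item, we may assume that $\gamma\geqslant1$. Choose a rational $\varepsilon>0$ with $\gamma(\frac12+\varepsilon)<1$. Theorem~\ref{th:main} gives a signal $f$ that decides \Sum{} in time $T_0(w)=2^{\lceil(1/2+\varepsilon)n\rceil}s^{a}$, for a large constant $a$.

The language $L_0=\{w:T_0(w)\leqslant|w|\}$ is decided by a Turing machine in linear time: count $s$ and $|w|$ in binary, and parse the instance only if $s^a\leqslant|w|$. Numbering the final states $\pm2$, Corollary~\ref{cor:tm} gives a signal $g$ that decides $L_0$ in linear time. A polynomial in $f$ and $g$ that is within $1$ of $2\min(f,g)$ then decides $\Sum\cap L_0$ in linear time. If a RAM decided this language in time $O(|w|^\gamma)$, padding would decide \Sum{} in time $2^{\gamma(1/2+\varepsilon)n}s^{O(1)}$. This contradicts (H).

For the other two items, suppose that a bounded PIVP decides \Sum{} in time $2^{\alpha n}s^{O(1)}$. Suppose also that it can be simulated in time $O(T^\gamma)$ after a precomputation in time $O(T^a)$, where $0<\alpha\gamma<1$. We may assume that $\alpha$ and $a$ are rational and that $a\alpha\geqslant1$. Put $n'=\lfloor n/(2a\alpha)\rfloor$.

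Given $F$, fix its first $n-n'$ variables in all possible ways. Each resulting sum is found by binary search, from $O(s)$ instances of \Sum{} with $n'$ variables and length $s^{O(1)}$. One table, for some $T=2^{\alpha n'}s^{O(1)}$, serves for all these instances. The total digital time is
\[\big(2^{n/2}+2^{\,n-(1-\alpha\gamma)n'}\big)s^{O(1)},\]
which contradicts (H). The second item follows by taking $\gamma=2+\varepsilon$ from Theorem~\ref{th:sim}. The third follows by taking $\alpha=\frac12+\varepsilon$ from Theorem~\ref{th:main}. \qed
\end{proof}

\section{Conclusion}

A fixed polynomial differential equation, confined to a bounded set, can sum a formula over $2^n$ points in time close to $2^{n/2}$. Under (H), the polynomial equivalence between analog and digital time therefore hides a quadratic gap. Once precomputation is allowed, it hides no larger one.

Three questions remain open. Can the separation be proved without (H)? Can the precomputation be removed from Theorem~\ref{th:sim}? Does the speedup extend from formulas to circuits of arbitrary depth?

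\end{document}
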